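\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Emp}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\bf Universality and Undecidability of Limit Measures for Polynomial Stochastic Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}:
Kolmogorov proposed to single out the relevant invariant measures of a flow as the limits of stationary measures under vanishing noise. We determine which ergodic systems are obtained in this way: an ergodic flow is isomorphic to the zero-noise limit of a dissipative polynomial system if and only if its entropy is finite. One linear space of polynomial vector fields on $\R^{16}$, of dimension at most eight, realizes all of them. The limit is the same for every bounded nondegenerate diffusion coefficient, and it is a physical measure with basin of full volume. This follows from an explicit construction. Given a polynomial system on $\R^m$ with the usual quadratic dissipativity bound, and any one of its orbits, we extend it to a polynomial system on $\R^{2m+2}$ whose stationary measures are asymptotic to the time averages along that orbit. The construction also shows that Kolmogorov's problem is algorithmically unsolvable. For polynomial drifts with rational coefficients and additive noise, no algorithm can find the limit measure, even when it is known to exist and to be one of two given Dirac masses.

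\medskip
\noindent\textbf{AMS Subject Classification}: Primary 60H10, 37C40; Secondary 37A35, 37C29, 03D35.

\medskip
\noindent\textbf{Keywords}: stationary measure; limit measure; stochastic stability; SRB measure; physical measure; saddle cycle; realization problem; undecidability.

\section{Introduction}
Consider the stochastic ordinary differential equation
\begin{equation}\label{sde}
dX^\eps_t=b(X^\eps_t)\,dt+\eps\sigma(X^\eps_t)\,dw_t,\qquad X_0^\eps=x\in\R^r,
\end{equation}
driven by an $r$-dimensional Wiener process, with $a=\sigma\sigma^*$ positive definite. The weak accumulation points of its stationary measures $\mu^\eps$ as $\eps\to0$ are called \emph{limit measures}. They are invariant for
\begin{equation}\label{ode}
\dot x=b(x).
\end{equation}
Kolmogorov suggested that these are the invariant measures one should expect to observe (see \cite{Sinai,ER}). The basic problem is to say which invariant measures they can be.

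Much is known about their location. Freidlin and Wentzell \cite{FW} gave a procedure for finding the classes that carry them when there are finitely many equivalence classes. Huang, Ji, Liu and Yi \cite{HJLY} located them by Liapunov functions, and Dong, Gu and Li \cite{DGL} developed the large deviation approach without compactness. Xu, Chen and Jiang \cite{XCJ}, whose paper is our starting point, showed that limit measures avoid a large class of repellers and all chains of saddles leading to an attractor. Their theorems make no assertion about saddle cycles.

Less is known about the measures themselves. Kifer \cite{Kifer} proved that on a hyperbolic attractor the noise selects the Sinai--Ruelle--Bowen (SRB) measure. Cowieson and Young \cite{CY} gave conditions, in terms of continuity of entropy and Liapunov exponents, under which a limit measure is SRB. The standard exception is the figure-eight attractor, where the limit is the Dirac mass at a saddle; see the examples in \cite{CDJZ,XCJ}. These results leave open whether survival under noise imposes any restriction on the ergodic properties of a measure. They also leave open whether the limit can always be determined from the equation.

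Related questions have been studied in other settings. Hofbauer and Keller \cite{HK} found quadratic maps with unexpected typical statistics. Colli and Vargas \cite{CV} and Kiriki and Soma \cite{KS} used homoclinic tangencies to prescribe the statistics of wandering domains. Ben Ovadia and Rodriguez Hertz \cite{BR} asked which abstract systems are realized as limits of the volume pushed forward by a smooth system, as an extension of von Neumann's smooth realization problem. Rojas and Yampolsky \cite{RY} constructed computable logistic maps with noncomputable statistics. Marsan and Sablik \cite{MS} studied which sets of measures are zero-noise limits of cellular automata.

We answer both of the questions left open above. We prove that the time averages along \emph{any single orbit} of a dissipative polynomial system are reproduced by the stationary measures of a polynomial extension of that system (Theorem \ref{track}). It follows that finite entropy is the only restriction on the isomorphism type of an ergodic limit measure (Theorem \ref{class}). It also follows that no algorithm determines the limit measure (Theorem \ref{undec}). In Section 5 we apply the construction to smooth systems, to the Lorenz equations and to the possible sets of limit measures.

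The idea is as follows. Two copies of $\R^m$ are carried around a planar figure-eight attractor. While the planar motion waits near the saddle, one copy follows the given system and the other is erased. Each trip around a loop exchanges the two copies and starts the erased one on the chosen orbit. The noise ends each wait after a time proportional to $\log(1/\eps)$. If the saddle is fast enough, this happens before the noise has had time to push the active copy off the chosen orbit.

\section{Preliminaries and Notations}
We write $B_R$ for the closed ball of radius $R$ about the origin. A vector field $F$ on $\R^m$ is \emph{strongly dissipative} if, for some $C_0\ge0$ and $c_0\in(0,1]$,
\begin{equation}\label{diss}
\langle F(x),x\rangle\le C_0-c_0|x|^2\qquad\text{for all }x.
\end{equation}
Its invariant probability measures then have compact support. A polynomial field whose part of top degree is $-c|x|^{2N}x$, with $c>0$, is strongly dissipative for every choice of origin.

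We call $\sigma$ \emph{admissible} if it is bounded and locally Lipschitz and $a(x)$ is positive definite at every point. If $b$ is $C^1$ and strongly dissipative and $\sigma$ is admissible, then (\ref{sde}) has global solutions and a unique stationary measure $\mu^\eps$. Moreover $\sup_{\eps\le1}\int|x|^2d\mu^\eps<\infty$; see \cite{Khas}.

Weak convergence is metrized by
\[
d(\mu,\nu)=\sup\Big\{\Big|\int\phi\,d\mu-\int\phi\,d\nu\Big|:\ |\phi|\le1,\ \operatorname{Lip}\phi\le1\Big\}.
\]
The flows of $b$ and $F$ are denoted by $\Psi_t$ and $\Phi_t$. The \emph{empirical measures} of $x$ under $F$ are $\Emp_T(x)=\frac1T\int_0^T\delta_{\Phi_t(x)}dt$. They satisfy
\begin{equation}\label{emp}
d\big(\Emp_T(x),\Emp_{T'}(x)\big)\le 2|T-T'|/\max\{T,T'\}.
\end{equation}
The point $x$ is \emph{generic} for $\nu$ if $\Emp_T(x)\to\nu$ as $T\to\infty$. Every ergodic measure has generic points. A measure is \emph{physical with full basin} if Lebesgue almost every point is generic for it. An isomorphism of measure-preserving flows is always required to preserve time.

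We shall use the following known results.

\begin{enumerate}
\item[\bf(R)] (Rudolph \cite{Rud}) Every aperiodic ergodic flow on a Lebesgue probability space is isomorphic to a special flow whose roof function takes only the values $1$ and $\sqrt2$.
\item[\bf(K)] (Krieger \cite{Kri}) Every aperiodic ergodic automorphism of entropy less than $\log2$ has a generating partition with two elements.
\item[\bf(S)] (Sigmund \cite{Sig}) Every nonempty closed connected set of invariant measures of a full shift is the set of accumulation points of the empirical measures of some sequence.
\item[\bf(L)] (Laczkovich \cite{Lac}) Let $\mathcal F$ be the ring of real functions generated by the integers and by $x$, $\sin x^n$ and $\sin(x\sin x^n)$, $n\ge1$. No algorithm decides whether a given $f\in\mathcal F$ takes a positive value.
\end{enumerate}

Let $\Sigma$ be the special flow over the full two-sided shift on $\{1,2,3,4\}$ whose roof is $1$ over the symbols $1,2$ and $\sqrt2$ over the symbols $3,4$.

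\begin{prp}\label{horse}
There is a strongly dissipative polynomial vector field on $\R^7$ with a compact invariant set $\Lambda$ on which its flow is topologically conjugate to $\Sigma$, with no change of time.
\end{prp}

The proof is given in the Appendix. We close this section with the only estimate in which the nondegeneracy of the noise enters.

\begin{lemma}\label{escape}
Let $K\subset\R^r$ be compact and let $u$ be a smooth $\R^k$-valued map defined near $K$. Suppose that $Du\ne0$ and $\langle Du\,b,u\rangle\ge\kappa|u|^2$ on $K$, where $\kappa>0$. Then there are $C,c>0$ such that, for all sufficiently small $\rho\ge\eps>0$, all $x$ and all $t$,
\[
\mathbb P_x\big(X^\eps_s\in K\text{ and }|u(X^\eps_s)|\le2\rho\text{ for all }s\le t\big)\le C(\rho/\eps)^2e^{-ct}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the generator of (\ref{sde}) and put $S=|u|^2+A\eps^2$. On $K_\rho=K\cap\{|u|\le2\rho\}$, for small $\rho$,
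\[
\mathcal LS=2\langle Du\,b,u\rangle+\eps^2\operatorname{tr}(Du\,a\,Du^*)+O(\eps^2|u|)\ge2\kappa|u|^2+c_1\eps^2,
\]
and $\langle a\nabla S,\nabla S\rangle\le C_1|u|^2$. Take $A=C_1/\kappa$. Since $\eps^2/S\le1/A$,
\[
\mathcal L(S^{-1})=-S^{-2}\mathcal LS+\eps^2S^{-3}\langle a\nabla S,\nabla S\rangle\le-S^{-2}(\kappa|u|^2+c_1\eps^2)\le-cS^{-1}.
\]
Thus $e^{ct}S^{-1}(X^\eps_t)$, stopped on leaving $K_\rho$, is a supermartingale. The claim follows because $A\eps^2\le S\le4\rho^2+A\eps^2$ on $K_\rho$.
\end{proof}

\section{Main Results}
We regard $\R^m$ as a coordinate subspace of $\R^{2m+2}$.

\begin{theorem}\label{track}
Let $F$ be a strongly dissipative polynomial vector field on $\R^m$ and let $R_0>0$. For every sufficiently large $\lambda$ there is a family $b_p$, $p\in\R^m$, of strongly dissipative polynomial vector fields on $\R^{2m+2}$ with the following properties. The family is affine in $p$, and each $b_p$ is tangent to $\R^m$ and equal to $F$ there. For every $x_0\in\R^m$ with $|x_0|\le R_0$ there is $p$ such that $b=b_p$ satisfies:

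{\rm(i)} for every admissible $\sigma$,
\[
\lim_{\eps\to0}d\big(\mu^\eps,\Emp_{T_\eps}(x_0)\big)=0,\qquad\text{where }T_\eps=\lambda^{-1}\log(1/\eps);
\]

{\rm(ii)} if $x_0$ is generic for a measure $\nu$, then $\nu$ is physical with full basin for {\rm(\ref{ode})}.
\end{theorem}

\begin{theorem}\label{class}
There is a linear space $\mathcal B$ of polynomial vector fields on $\R^{16}$, with $\dim\mathcal B\le8$, such that the following are equivalent for every ergodic measure-preserving flow $S$ on a Lebesgue probability space:

{\rm(a)} $S$ has finite entropy;

{\rm(b)} $S$ is isomorphic to $(\Psi_t,\mu)$, where $\mu$ is a limit measure of {\rm(\ref{sde})} for some $r$, some strongly dissipative $C^1$ field $b$ and some admissible $\sigma$;

{\rm(c)} $S$ is isomorphic to $(\Psi_t,\mu)$, where $b\in\mathcal B$ is strongly dissipative, $\mu^\eps\to\mu$ for every admissible $\sigma$, and $\mu$ is physical with full basin.
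\end{theorem}

\begin{theorem}\label{undec}
No algorithm solves the following problem. The input consists of a strongly dissipative polynomial vector field $b$ with rational coefficients, on some $\R^r$, and two distinct equilibria $P_+,P_-\in\mathbb Z^r$. It is promised that, for $\sigma=I$, the measures $\mu^\eps$ converge either to $\delta_{P_+}$ or to $\delta_{P_-}$. The task is to decide which.
\end{theorem}

The three theorems are proved in Section 4.

In \cite{HJLY} the limit measures are moved by designing the diffusion coefficient. Here the diffusion coefficient is arbitrary, and the limit does not depend on it. The measures of Theorem \ref{class}(c) pass both of the usual tests of observability: they attract almost every orbit, and they are stochastically stable. So these two tests together imply no ergodic property beyond finite entropy. Nor do they imply the SRB property, even for hyperbolic measures of positive entropy (Corollary \ref{erg}).

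Our limit measures sit on a saddle cycle. Thus the case left open by \cite{XCJ} is as complicated as it could be. We should also state what is not proved. The planar part of $b_p$ has homoclinic loops, so these fields are not generic, and the theorems say nothing about typical vector fields. The dimension $16$ is not claimed to be optimal.

\section{The Proofs of the Main Results}
We first define $b_p$. Let $F$ satisfy (\ref{diss}) and put
\[
R=\max\big\{4(R_0+1),\sqrt{(C_0+1)/c_0}\big\}.
\]
Let $L\ge1$ bound $|F|$ and $\|DF\|$ on $B_R$, and fix $\lambda\ge8LR$. Below, $C$ and $c$ are positive constants that may depend on the fixed data, but not on $\eps$ or $\rho$.

Write the points of $\R^{2m+2}=\C\times\C^m$ as $(z,v)$ with $v=x+iy$, so that $\R^m=\{z=0,\ y=0\}$. Put
\[
\zeta=1-z^2,\qquad H=|\zeta|^2-1.
\]
The curve $\{H=0\}$ in the $z$-plane is Bernoulli's lemniscate, a figure eight. Along each of its two loops, $\zeta$ goes once around the unit circle. For $\theta\in\R$ and $\xi\in\R^m$ define
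\begin{equation}\label{G}
G(\theta,\xi)=\cos\theta\;F(\xi\cos\theta)-2\lambda\sin^2\theta\;(\xi-2p\cos\theta),
\end{equation}
and put $g(\theta,v)=e^{i\theta}G\big(\theta,\re(e^{-i\theta}v)\big)$. Since $G(\theta+\pi,-\xi)=-G(\theta,\xi)$, the function $g$ has period $\pi$ in $\theta$. Hence $g(\theta,v)+g(\theta-\pi/2,v)$ has period $\pi/2$. It is therefore a finite sum of terms $e^{4ij\theta}Q_j(x,y)$, $j\in\mathbb Z$, with polynomial $Q_j$. Replace $e^{4ij\theta}$ by $\zeta^j$ for $j\ge0$ and by $\bar\zeta^{|j|}$ for $j<0$. This gives a polynomial map $Q$, affine in $p$, such that
\begin{equation}\label{Q}
Q(e^{4i\theta},v)=g(\theta,v)+g(\theta-\pi/2,v).
\end{equation}
Let $n$ bound the degree of $Q$ in $(\zeta,\bar\zeta,x,y)$ for all $p$, and let $W=1+|z|^2+|v|^2$. The field $b=b_p$ is
\begin{equation}\label{b}
\left\{\begin{aligned}
\dot z&=\lambda\bar z\,\zeta\,(H-i),\\
\dot v&=\tfrac{i\lambda}{2}|z|^2v+Q(\zeta,v)-H^2W^{2n}v.
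\end{aligned}\right.
\end{equation}
On $\{z=0\}$ it reads $\dot x=F(x)$, $\dot y=-2\lambda y$, so it extends $F$. The planar equation has a saddle at $z=0$ with eigenvalues $\pm\lambda$. Along solutions, with $\theta=\frac14\arg\zeta$,
\begin{equation}\label{base}
\dot\zeta=2\lambda|z|^2\zeta(i-H),\qquad\dot H=-4\lambda|z|^2|\zeta|^2H,\qquad\dot\theta=\tfrac\lambda2|z|^2.
\end{equation}

\begin{lemma}\label{dissb}
Each $b_p$ is strongly dissipative. If $|p|\le R_0+1$, then
\begin{equation}\label{inward}
\langle G(\theta,\xi),\xi\rangle\le-1\qquad\text{for all $\theta$ and all }|\xi|\ge R.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{diss}),
\[
\langle G(\theta,\xi),\xi\rangle\le C_0-c_0\cos^2\theta\,|\xi|^2-2\lambda\sin^2\theta\,|\xi|(|\xi|-2|p|).
\]
For $|\xi|\ge4|p|$ the right side is at most $C_0-c_0|\xi|^2$. This gives (\ref{inward}), and it gives $\langle G,\xi\rangle\le C-c_0|\xi|^2$ for all $\xi$. Adding the two terms of (\ref{Q}), we get $\langle Q(\zeta,v),v\rangle\le C-c_0|v|^2$ when $|\zeta|=1$.

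For any $\zeta\ne0$ we have $|Q(\zeta,v)-Q(\zeta/|\zeta|,v)|\le C|H|W^n$. Hence
\[
\langle\dot v,v\rangle\le C-c_0|v|^2+C|H|W^n|v|-H^2W^{2n}|v|^2\le C'-c_0|v|^2,
\]
and by continuity this also holds at $\zeta=0$. Finally, $\re(\bar z\dot z)=-\lambda|z|^8+O(|z|^6)$ at infinity.
\end{proof}

On the lemniscate $|z|^2=|1-e^{4i\theta}|=2|\sin2\theta|$, so $\dot\theta=\lambda|\sin2\theta|$. One trip around a loop is described by the solution
\[
\theta_*(t)=-\arctan e^{-2\lambda t},
\]
which increases from $-\pi/2$ to $0$. The next lemma chooses $p$.

\begin{lemma}\label{choice}
If $|x_0|\le R_0$, then there are $p$ with $|p|\le R_0+1$ and a solution $\xi_*:\R\to B_R$ of $\dot\xi=G(\theta_*(t),\xi)$ such that
\begin{equation}\label{xistar}
|\xi_*(t)|\le Ce^{2\lambda t}\quad(t\le0),\qquad|\xi_*(t)-\Phi_t(x_0)|\le Ce^{-2\lambda t}\quad(t\ge0).
\end{equation}
For $x_0=0$ one can take $p=0$.
\end{lemma}
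\begin{proof}
Let $\tilde F$ be the composition of $F$ with the nearest point projection onto $B_R$. It is bounded by $L$ and is $L$-Lipschitz. Denote its flow by $\tilde\Phi_s$. For $|p|\le R_0+1$, let $x_p(s)$, $s\ge0$, solve
\[
x'=\tilde F(x)+4\lambda pe^{-4\lambda s},\qquad x(0)=0.
\]
The function $\gamma(s)=x_p(s)+pe^{-4\lambda s}$ satisfies $\gamma(0)=p$ and $|\gamma'-\tilde F(\gamma)|\le LRe^{-4\lambda s}$. So the curve $\tilde\Phi_{-s}(\gamma(s))$ is locally Lipschitz, with speed at most $LRe^{-3\lambda s}$. It converges as $s\to\infty$, uniformly in $p$, to a point $\Theta(p)$. Thus $\Theta$ is continuous, and
\[
|\Theta(p)-p|\le\frac{LR}{3\lambda}\le1,\qquad|\gamma(s)-\tilde\Phi_s(\Theta(p))|\le e^{-2\lambda s}.
\]
The map $p\mapsto x_0+p-\Theta(p)$ sends $B_{R_0+1}$ into itself. By Brouwer's theorem, $\Theta(p)=x_0$ for some $p$. Also $\Theta(0)=0$. The forward orbit of $x_0$ stays in $B_R$, so $\tilde\Phi_s(x_0)=\Phi_s(x_0)$ for $s\ge0$.

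Now put
\[
s(t)=\frac1{4\lambda}\log(1+e^{4\lambda t}),\qquad\xi_*(t)=\frac{x_p(s(t))}{\cos\theta_*(t)}.
\]
We have $\dot s=\cos^2\theta_*$, $e^{-4\lambda s}=\sin^2\theta_*$ and $\frac d{dt}\log\cos\theta_*=2\lambda\sin^2\theta_*$. Hence $\xi_*$ solves the required equation with $\tilde F$ in place of $F$.

For $t\le0$ we have $|x_p(s)|\le Cs\le Ce^{4\lambda t}$ and $\cos\theta_*\ge e^{2\lambda t}/\sqrt2$. This gives the first bound in (\ref{xistar}). So $\xi_*$ lies in $B_R$ for very negative $t$, and by (\ref{inward}) it never leaves $B_R$, where $\tilde F=F$. For $t\ge0$, both $s(t)-t$ and $1/\cos\theta_*-1$ lie in $[0,e^{-4\lambda t}]$. This gives the second bound.
\end{proof}

From now on $p$ is fixed by Lemma \ref{choice}. Along a $C^1$ curve $Y=(z,v)$ on which $\zeta\ne0$, choose $\theta=\frac14\arg\zeta$ continuously. For $k\in\mathbb Z$ put
\[
\theta_k=\theta-k\pi/2,\qquad\xi_k=\re(e^{-i\theta_k}v).
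\]
Then $\xi_{k+2}=-\xi_k$ and $v=e^{i\theta_k}(\xi_k-i\xi_{k+1})$. The vectors $\xi_k$ and $\xi_{k+1}$ are the two copies of $\R^m$ described in the Introduction.

\begin{dfn}
Let $0<\rho<1/2$. A $C^1$ curve $Y$ is a \emph{$\rho$-orbit} on an interval if, on that interval and for all $k$,
\[
|H|\le\rho,\qquad|\xi_k|\le R,\qquad\big|\dot\theta-\lambda|\sin2\theta|\big|\le\rho,\qquad|\dot\xi_k-G(\theta_k,\xi_k)|\le\rho.
\]
Its \emph{crossing times} $t_k$ are defined by $\theta_k(t_k)=-\pi/4$. At such a time $\dot\theta>0$, so each $t_k$ is unique if it exists.
\end{dfn}

\begin{lemma}\label{approx}
For every closed ball $B\subset\R^{2m+2}$ there is $C_B$ such that the following holds for all small $\beta>0$. If a $C^1$ curve $Y:[t',t'']\to B$ satisfies $|\dot Y-b(Y)|\le\beta$ and $|H|\le\beta$, then it is a $C_B\beta$-orbit on $[t'+C_B,t'']$.
\end{lemma}
\begin{proof}
We have $|\zeta-e^{4i\theta}|\le\beta$. By (\ref{b}) and (\ref{base}),
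\[
\dot\theta=\tfrac\lambda2|z|^2+O(\beta)=\lambda|\sin2\theta|+O(\beta),\qquad\dot v-i\dot\theta v=Q(e^{4i\theta_k},v)+O(\beta).
\]
By (\ref{Q}), $e^{-i\theta_k}Q(e^{4i\theta_k},v)=G(\theta_k,\xi_k)-iG(\theta_{k+1},\xi_{k+1})$. Taking real parts gives $\dot\xi_k=G(\theta_k,\xi_k)+O(\beta)$. By (\ref{inward}), $\frac d{dt}|\xi_k|^2\le-1$ whenever $|\xi_k|\ge R$. So $\xi_k$ enters $B_R$ within a bounded time and stays there.
\end{proof}

The following is the key deterministic lemma. It says that at each crossing time a $\rho$-orbit starts afresh along the orbit of $x_0$.

\begin{lemma}\label{key}
Let $Y$ be a $\rho$-orbit on $[t_{k-1},t_{k+1}]$. Suppose that $\tau_-=t_k-t_{k-1}$ and $\tau_+=t_{k+1}-t_k$ satisfy
\begin{equation}\label{range}
\frac1{2\lambda}\log\frac1\rho\le\tau_\pm\le\frac2\lambda\log\frac1\rho.
\end{equation}
Then
\[
|Y(t_k+t)-\Phi_t(x_0)|\le C\big(e^{-t}+e^{-(\tau_+-t)}+\rho^{1/4}\big)\qquad\text{for }0\le t\le\tau_+.
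\]
\end{lemma}
\begin{proof}
We may assume that $k=0$ and $t_0=0$. By (\ref{range}), $\rho(1+\tau_\pm)\le2\rho^{1/2}$.

\emph{Step 1: the angle.} On $[0,\tau_+]$ we have $|\theta|\le\pi/4$. The Lipschitz functions $\theta^-=\min\{\theta,0\}$ and $\theta^+=\max\{\theta,0\}$ satisfy, almost everywhere,
\[
|\dot\theta^-+\lambda\sin2\theta^-|\le\rho,\qquad\dot\theta^+\ge\lambda\theta^+-\rho.
\]
Also $\dot\theta_*=-\lambda\sin2\theta_*$ and $\theta_*(0)=\theta^-(0)$. Since $\sin2\theta$ is increasing on $[-\pi/4,0]$, we get $|\theta^--\theta_*|\le\rho t$. Integrating the second inequality from $t$ to $\tau_+$ gives $\theta^+(t)\le\rho+e^{-\lambda(\tau_+-t)}$. Therefore
\begin{equation}\label{ang1}
|\theta-\theta_*|\le2\rho^{1/2}+e^{-\lambda(\tau_+-t)}\qquad\text{on }[0,\tau_+].
\end{equation}
The substitution $\theta(t)\mapsto-\pi/2-\theta(-t)$ preserves the differential inequality for $\theta$ and fixes $\theta_*$. Hence also
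\begin{equation}\label{ang2}
|\theta-\theta_*|\le2\rho^{1/2}+e^{-\lambda(\tau_-+t)}\qquad\text{on }[-\tau_-,0].
\end{equation}

\emph{Step 2: erasing.} Let $D=|\xi_0-\xi_*|$. Both $\xi_0$ and $\xi_*$ lie in $B_R$, so (\ref{G}) gives, almost everywhere,
\begin{equation}\label{gron}
\dot D\le(L\cos^2\theta_*-2\lambda\sin^2\theta_*)D+C|\theta-\theta_*|+\rho.
\end{equation}
For $t\le0$ the coefficient of $D$ is at most $-2\lambda+3\lambda e^{4\lambda t}$, and the last term has integral $3/4$ over $(-\infty,0]$. As $D(-\tau_-)\le2R$, Gronwall's inequality and (\ref{ang2}) yield
\begin{equation}\label{erase}
D(t)\le C\big(\rho^{1/2}+e^{-\lambda(\tau_-+t)}\big)\qquad\text{on }[-\tau_-,0].
\end{equation}
In particular $D(0)\le C\rho^{1/2}$, by (\ref{range}).

The proof of (\ref{erase}) used only the interval $[t_{-1},t_0]$. Apply it to $\xi_1$ on $[t_0,t_1]$ and use the first bound in (\ref{xistar}). This gives
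\begin{equation}\label{other}
|\xi_1(t)|\le C\big(\rho^{1/2}+e^{-\lambda t}+e^{-2\lambda(\tau_+-t)}\big)\qquad\text{on }[0,\tau_+].
\end{equation}

\emph{Step 3: following the orbit.} For $t\ge0$ the coefficient in (\ref{gron}) is at most $L$. By (\ref{range}) and $\lambda\ge8L$, we have $e^{L\tau_+}\le\rho^{-1/4}$. So (\ref{ang1}) gives
\[
D(t)\le Ce^{Lt}\rho^{1/2}+Ce^{-\lambda(\tau_+-t)}\le C\big(\rho^{1/4}+e^{-\lambda(\tau_+-t)}\big)\qquad\text{on }[0,\tau_+].
\]
Finally,
\[
v=e^{i\theta}(\xi_0-i\xi_1),\qquad|z|^2=|1-\zeta|\le4|\theta|+\rho,\qquad|\theta_*(t)|\le e^{-2\lambda t}.
\]
The lemma follows from these relations, the bound on $D$, and (\ref{xistar}), (\ref{ang1}), (\ref{other}).
\end{proof}

We now show that the diffusion meets the hypotheses of Lemma \ref{key}. Put $\ell=\log(1/\eps)$, so that $T_\eps=\ell/\lambda$.

\begin{prp}\label{paths}
Let $\sigma$ be admissible, let $B$ be a closed ball and let $0<\delta<1/4$. Put $\rho=\eps\ell^4$ and $I=[\ell^{5/2},\ell^3]$. With probability tending to one as $\eps\to0$, uniformly over initial points in $B$, there is a $\rho$-orbit $Y$ on $I$ such that:

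{\rm(1)} $|X^\eps_t-Y(t)|\le\rho$ on $I$;

{\rm(2)} consecutive crossing times in $I$ are at least $(1-\delta)T_\eps$ apart;

{\rm(3)} every subinterval of $I$ of length $(1+\delta)T_\eps$ contains a crossing time.
\end{prp}
\begin{proof}
\emph{Step 1: removing the martingale.} Enlarge $B$ so that it is centered at $0$ and $b$ points strictly inward on $\partial B$. Put
\[
M_t=\eps\int_0^t\sigma(X^\eps_s)\,dw_s,\qquad Y(t)=X^\eps_t-M_t.
\]
By Doob's inequality, $\sup_{t\le\ell^3}|M_t|\le\eps\ell^2$ with probability at least $1-C/\ell$. We work on this event. The curve $Y$ is $C^1$ and $\dot Y=b(Y+M)$. So for small $\eps$ it stays in $B$, and
\begin{equation}\label{pseudo}
|\dot Y-b(Y)|\le C\eps\ell^2\qquad\text{on }[0,\ell^3].
\end{equation}
In the rest of the proof, $z$, $\zeta$, $H$ and $\theta$ are evaluated along $Y$.

\emph{Step 2: leaving the planar equilibria.} Let $Z\subset\C$ be compact, and let $u=u(z)$ be smooth with $|u|\le1$, $Du\ne0$ and $\langle Du\,b,u\rangle\ge\kappa|u|^2$ on $Z$. Let $Z_0$ be a compact subset of the interior of $Z$ and let $0<\kappa'<\kappa$. We claim that, with probability tending to one, $z$ does not stay in $Z_0$ during any subinterval of $[0,\ell^3]$ of length $\ell/\kappa'$.

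Apply Lemma \ref{escape} with $t=\sqrt\ell$ at each integer time up to $\ell^3$, taking for $K$ the part of $Z\times\C^m$ within distance $1$ of $B$. The total exceptional probability is at most $C\ell^{11}e^{-c\sqrt\ell}$. Outside the exceptional event, any long stay in $Z_0$ contains, within its first $\sqrt\ell+1$ units of time, a moment at which $|u(X^\eps)|>2\rho$. At that moment $|u(Y)|>\rho$. From then on (\ref{pseudo}) gives
\[
\tfrac d{dt}|u(Y)|\ge(\kappa-C\ell^{-2})|u(Y)|.
\]
Since $|u|\le1$, the stay lasts at most $\sqrt\ell+1+\ell/(\kappa-C\ell^{-2})<\ell/\kappa'$. This proves the claim.

We use the claim twice. First take $u=\zeta$, $Z=\{|\zeta|\le3/4\}$ and $Z_0=\{|\zeta|\le1/2\}$. By (\ref{base}) we may take $\kappa=7\lambda/32>1$. So $|\zeta|>1/2$ at some time $t\le\ell$. Since $\frac d{dt}|\zeta|>0$ whenever $|\zeta|=1/2$, we obtain
\begin{equation}\label{source}
|\zeta|\ge1/2\qquad\text{on }[\ell,\ell^3].
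\end{equation}

Next let $u$ be a smooth real function near $z=0$, with $Du\ne0$, whose zero set is the local stable manifold of the saddle. The function $Du\,b$ vanishes on that manifold. Hence $Du\,b=\alpha(z)u$, where $\alpha$ is smooth and $\alpha(0)=\lambda$. Choose a small $\eta>0$ such that $\alpha>\lambda/(1+\delta/2)$ on $Z=\{|z|\le2\eta\}$, and let $Z_0=\{|z|\le\eta\}$. We obtain:
\begin{equation}\label{saddle}
\text{every subinterval of $[0,\ell^3]$ of length $(1+\delta/2)T_\eps$ contains a time with $|z|>\eta$.}
\end{equation}

\emph{Step 3: approach to the lemniscate.} Since $\dot z$ is bounded, (\ref{saddle}) gives $\int_J|z|^2dt\ge c$ for every subinterval $J$ of length $\ell$. By (\ref{base}), (\ref{pseudo}) and (\ref{source}),
\[
\tfrac d{dt}|H|\le-\lambda|z|^2|H|+C\eps\ell^2\qquad\text{almost everywhere on }[\ell,\ell^3].
\]
Hence $|H(t)|\le Ce^{-ct/\ell}+C\eps\ell^3$. In particular $|H|\le C\eps\ell^3$ for $t\ge\frac12\ell^{5/2}$. By Lemma \ref{approx}, $Y$ is a $\rho$-orbit on $I$ when $\eps$ is small. Property (1) is clear.

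\emph{Step 4: the crossing times.} Since $\dot\theta\le2\lambda|\theta_k|+\rho$,
\[
t_{k+1}-t_k\ge\int_{-\pi/4}^{\pi/4}\frac{ds}{2\lambda|s|+\rho}\ge\frac1\lambda\log\frac1\rho\ge(1-\delta)T_\eps.
\]
This is (2).

For (3), suppose that $[t',t'']\subset I$ contains no crossing time. Then $|\theta_k|<\pi/4$ on this interval for one fixed $k$. Put $\gamma=\eta^2/8$. Wherever $|\theta_k|\ge\gamma$ we have $\dot\theta\ge\lambda\gamma-\rho\ge\gamma$. So $\theta_k\ge-\gamma$ after time $t'+1/\gamma$, and $\theta_k\le\gamma$ before time $t''-1/\gamma$. Between these two times, $|z|^2\le4\gamma+\rho<\eta^2$. By (\ref{saddle}),
\[
t''-t'\le2/\gamma+(1+\delta/2)T_\eps<(1+\delta)T_\eps.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{track}}.
The general properties of the family $b_p$ were established above.

(i) Fix $B$ and $\delta$, and let $\phi$ satisfy $|\phi|\le1$ and $\operatorname{Lip}\phi\le1$. Consider the event of Proposition \ref{paths}. Apart from a set of length at most $2\ell^{5/2}$, the interval $[0,\ell^3]$ is a union of intervals $[t_k,t_{k+1}]$ with $t_{k-1},t_{k+1}\in I$. For each of these, (\ref{range}) holds when $\eps$ is small. By Lemma \ref{key} and (\ref{emp}),
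\[
\Big|\frac1{t_{k+1}-t_k}\int_{t_k}^{t_{k+1}}\phi(X^\eps_t)\,dt-\int\phi\,d\Emp_{T_\eps}(x_0)\Big|\le2\delta+C(\ell^{-1}+\rho^{1/4}).
\]
Therefore, uniformly in $x\in B$ and in $\phi$,
\[
\Big|\mathbb E_x\,\ell^{-3}\int_0^{\ell^3}\phi(X^\eps_t)\,dt-\int\phi\,d\Emp_{T_\eps}(x_0)\Big|\le2\delta+o(1).
\]
Integrating in $x$ against the stationary measure, we get
\[
d\big(\mu^\eps,\Emp_{T_\eps}(x_0)\big)\le2\delta+2\mu^\eps(B^c)+o(1).
\]
The family $\mu^\eps$ is tight, and $B$ and $\delta$ are arbitrary. This proves (i).

(ii) Let $Y$ be a solution of (\ref{b}) that starts outside the null set $\{H=0\}\cup\{\zeta=0\}$. It is bounded. By (\ref{base}), $|H|$ is positive and decreasing, so $|\zeta|$ stays away from zero. Since $|z|^2\ge\big|1-|\zeta|\big|\ge c|H|$, we have $\frac d{dt}|H|\le-cH^2$, and hence $H\to0$. Moreover $\theta$ is strictly increasing, and
\[
\frac{d\log|H|}{d\theta}=-8|\zeta|^2\longrightarrow-8.
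\]
So $\theta\to\infty$, the crossing times $t_k$ exist for all large $k$, and $h_k=|H(t_k)|$ satisfies $\log(1/h_k)\sim4\pi k$.

On $[t_k,t_{k+1}]$ the quantity $\big|1-|\zeta|\big|$ is comparable to $h_k$, and $|z|^4=(1-|\zeta|)^2+4|\zeta|\sin^22\theta$. Hence
\[
t_{k+1}-t_k=\int_{-\pi/4}^{\pi/4}\frac{2\,d\theta_k}{\lambda|z|^2}\sim\frac1\lambda\log\frac1{h_k}\sim\frac{4\pi k}\lambda.
\]
By Lemma \ref{approx}, for large $k$ the curve $Y$ is a $\rho_k$-orbit on $[t_{k-1},t_{k+1}]$ with $\rho_k=Ch_{k-2}$. Condition (\ref{range}) holds for this $\rho_k$. By Lemma \ref{key}, the empirical measure of $Y$ over $[t_k,t_{k+1}]$ is at distance $o(1)$ from $\Emp_{t_{k+1}-t_k}(x_0)$, which tends to $\nu$. Since $t_{k+1}/t_k\to1$, the point $Y(0)$ is generic for $\nu$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{class}}.
Let $F$ be the field of Proposition \ref{horse}. It points inward on large spheres, so it has an equilibrium. Choose $R_0$ so that $B_{R_0}$ contains this equilibrium and $\Lambda$. Let $b_p$, $p\in\R^7$, be the family given by Theorem \ref{track}, and let $\mathcal B$ be its linear span. Then $\dim\mathcal B\le8$.

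Clearly (c) implies (b). A limit measure in (b) is a compactly supported invariant measure of a $C^1$ flow. It has finite entropy by Ruelle's inequality \cite{Ruelle}, so (b) implies (a).

Assume (a). For $c>0$, the stationary measure for the drift $cb$ at noise level $\eps$ equals that for $b$ at noise level $\eps/\sqrt c$. So we may rescale the time of $S$ by any positive constant. By Theorem \ref{track}, applied at a generic point, it is enough to realize a rescaling of $S$ by an ergodic measure of $F$ in $B_{R_0}$.

If $S$ is carried by a fixed point, use the equilibrium. If it is carried by a periodic orbit, use a periodic orbit in $\Lambda$. Otherwise $S$ is aperiodic. Rescale it so that its entropy is less than $(\log2)/\sqrt2$. By (R), it is a special flow over an aperiodic ergodic automorphism, with roof values $1$ and $\sqrt2$. By Abramov's formula this automorphism has entropy less than $\log2$, so by (K) it has a generator with two elements.

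Refine this generator by the value of the roof. We obtain a generator with at most four elements, labeled so that the roof is $1$ on the elements $1,2$ and $\sqrt2$ on the elements $3,4$. Coding by this generator identifies $S$ with an ergodic measure of $\Sigma$, and hence with an ergodic measure of $F$ on $\Lambda$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{undec}}.
We reduce the problem in (L) to ours. The stereographic compactification in Step 2 is the device used for a different undecidability result in \cite{CMP}.

\emph{Step 1.} Given $f\in\mathcal F$, put
\[
s(t)=t\sin t,\qquad E(t)=\exp\big(t^2f(s(t))-t\big),\qquad A(t)=\int_0^te^{-(t-\tau)}E(\tau)\,d\tau.
\]
If $f\le0$ everywhere, then $0\le A(t)\le te^{-t}\to0$.

Otherwise $f\ge\gamma>0$ on some compact interval $J$ of positive length. For large $t$, the function $s$ sweeps across $J$ during $[t-2\pi,t]$, with speed at most $t+1$. Hence
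\[
A(t)\ge\frac{|J|}{t+1}\exp\big(\gamma(t-2\pi)^2-t-2\pi\big)\longrightarrow\infty.
\]

Consider the functions $A$, $E$, $t$, $\sin t$, $\cos t$, together with the sines and cosines of $s^n$ and of $s\sin s^n$ for each $n$ occurring in $f$. They take integer values at $t=0$. The derivative of each is a polynomial in these functions with integer coefficients. Subtracting the initial values, we obtain a curve $y(t)\in\R^N$ with
\[
y(0)=0,\qquad y_1=A,\qquad|y(t)|\to\infty,\qquad\dot y=P(y).
\]
Here $P$ is an integer polynomial map, of some degree $j\ge1$, that can be computed from $f$.

\emph{Step 2.} Define a curve $U=(u,u_0,\omega)$ in $\R^N\times\R\times\C$ by
\[
q=\frac2{1+|y|^2},\qquad u=qy,\qquad u_0=1-q,\qquad\omega=\frac{1+iA}{1-iA}.
\]
It lies on the sphere $|U|^2=2$ and starts at $(0,-1,1)$. It tends to $(0,1,1)$ if $f\le0$ everywhere, and to $(0,1,-1)$ otherwise.

The map $\tilde P=q^jP(u/q)$ is a homogeneous polynomial of degree $j$ in $(u,q)$. Differentiation gives $dU/dt=q^{-j}Z(U)$, where, with $q=1-u_0$,
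\[
Z(U)=\big(q\tilde P-\langle u,\tilde P\rangle u,\ \ q\langle u,\tilde P\rangle,\ \ i(1+\re\omega)\tilde P_1\,\omega\big).
\]
Choose an integer $k$ with $2k\ge\deg Z$, and put
\[
F(U)=Z(U)+(2-|U|^2)|U|^{2k}U.
\]
The new time $\int_0^tq^{-j}d\tau$ runs over $[0,\infty)$, and in this time our curve is a forward orbit of $F$. Both points $(0,1,\pm1)$ are equilibria of $F$, because $\tilde P$ vanishes at $u=0$, $q=0$.

\emph{Step 3.} Move the origin to the initial point $(0,-1,1)$. The field $F$ has integer coefficients, and its part of top degree is $-|U|^{2k+2}U$. So it is strongly dissipative, and valid constants $C_0$, $c_0$ and $L$ can be computed from its coefficients. Take $R_0=1$, $x_0=0$ and an integer $\lambda\ge8LR$. By Lemma \ref{choice} we may take $p=0$.

The field (\ref{b}) then has rational coefficients, which can be computed from $f$. Let $P_\pm$ be its equilibria corresponding to $(0,1,\pm1)$. By Theorem \ref{track}(i), $\mu^\eps\to\delta_{P_+}$ if $f\le0$ everywhere, and $\mu^\eps\to\delta_{P_-}$ otherwise. An algorithm distinguishing these cases would contradict (L). \qed

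\section{Applications}
We first record what Theorem \ref{track} says about a given measure.

\begin{cor}\label{erg}
Let $\nu$ be any ergodic invariant measure of a strongly dissipative polynomial field $F$ on $\R^m$. Then $F$ has a strongly dissipative polynomial extension $b$ to $\R^{2m+2}$ such that $\mu^\eps\to\nu$ for every admissible $\sigma$, and $\nu$ is physical with full basin. The measure $\nu$ is not an SRB measure of $b$. It is hyperbolic for $b$ whenever it is hyperbolic for $F$.
\end{cor}
\begin{proof}
Apply Theorem \ref{track} at a generic point of $\nu$. Along $\R^m$, the derivative of (\ref{b}) is block diagonal in $(z,x,y)$. So the Liapunov exponents of $\nu$ for $b$ are those for $F$, together with $\lambda$, $-\lambda$ and $-2\lambda$, the last with multiplicity $m$. This gives the assertion on hyperbolicity.

By Ruelle's inequality for $F$, the entropy of $\nu$ falls short of the sum of the positive exponents for $b$ by at least $\lambda$. For an SRB measure these two numbers are equal \cite{LY}.
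\end{proof}

\begin{cor}\label{smooth}
Let $\nu$ be a compactly supported ergodic invariant measure of any $C^\infty$ vector field $F$ on $\R^m$. Then the conclusions of Corollary \ref{erg} hold with a strongly dissipative $C^\infty$ field $b$ that agrees with $F$ on any prescribed ball in $\R^m$ containing $\operatorname{supp}\nu$.
\end{cor}
\begin{proof}
Modify $F$ outside a larger ball so that $F(x)=-x$ near infinity. Formula (\ref{Q}) defines $Q$ smoothly for $|\zeta|=1$, with at most linear growth in $v$. Extend it by
\[
Q(\zeta,v)=\chi(|\zeta|)\,Q(\zeta/|\zeta|,v),
\]
where $\chi\in C_c^\infty(0,\infty)$ equals $1$ near $1$. The proof of Lemma \ref{dissb} applies with $n=1$. The rest of the proof of Theorem \ref{track} does not use that $F$ is polynomial.
\end{proof}

The set of limit measures of a strongly dissipative system with admissible noise is always nonempty, closed and connected. Indeed, tightness and uniqueness make $\eps\mapsto\mu^\eps$ a continuous curve with compact closure. On the set $\Lambda$ of Proposition \ref{horse} there is no other constraint.

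\begin{cor}\label{sets}
Let $\mathcal M$ be a nonempty closed connected set of invariant measures on $\Lambda$. Then there is a strongly dissipative $b\in\mathcal B$ whose set of limit measures is exactly $\mathcal M$, for every admissible $\sigma$.
\end{cor}
\begin{proof}
Suspension is a homeomorphism from the invariant measures of the shift onto those of $\Sigma$. It carries the accumulation points of the empirical measures of a sequence to those of the corresponding orbit. By (S), there is $x_0\in\Lambda$ such that $\mathcal M$ is the set of accumulation points of $\Emp_T(x_0)$ as $T\to\infty$. Now apply Theorem \ref{track}(i).
\end{proof}

\begin{exmp}
Take for $\mathcal M$ the set of all invariant measures on $\Lambda$. We obtain a single polynomial equation on $\R^{16}$ with additive noise. By the proof of Theorem \ref{class}, its limit measures include an isomorphic copy of every aperiodic ergodic flow of entropy less than $(\log2)/\sqrt2$.
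\end{exmp}

\begin{exmp}
After a shift of the third variable, the classical Lorenz system is
\[
F(x)=\big(10(x_2-x_1),\ -10x_1-x_2-x_1x_3,\ x_1x_2-\tfrac83(x_3+38)\big).
\]
It satisfies $\langle F(x),x\rangle=-10x_1^2-x_2^2-\frac83x_3^2-\frac{304}3x_3$, so it is strongly dissipative. Formula (\ref{b}) gives a family of polynomial equations on $\R^8$, affine in three parameters. Every ergodic measure of the Lorenz system is the zero-noise limit of some member of this family. This includes the measures on its unstable periodic orbits and the Dirac masses at its three equilibria.
\end{exmp}

\begin{exmp}
The last example of \cite{XCJ} concerns the planar field
\[
F(x)=(x_2,-x_1)-(|x|^2-1)(|x|^2-2)\,x.
\]
Its unit circle is a repelling cycle, and with additive noise its stationary measures converge to $\delta_0$. By \cite[Theorem 3.1]{XCJ}, no noise satisfying the hypotheses of that paper puts limiting mass on the unit circle. Take $x_0=(1,0)$ in Theorem \ref{track}. In the resulting extension to $\R^6$, the stationary measures converge to the uniform measure on this circle, for every admissible noise. There is no contradiction: in the extension the circle is of saddle type and lies over the saddle of a figure eight. The example shows that some added variables are necessary in Corollary \ref{erg}.
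\end{exmp}

\section{Appendix}
\noindent{\bf Proof of Proposition \ref{horse}}.
Polynomial approximation of a horseshoe preserves its orbits but changes their timing. We keep the timing exact by measuring time with a closed one-form.

\emph{Step 1: a smooth model.} Suspend a Smale horseshoe with four branches in a solid torus in $\R^3$. This gives a smooth field $A$, a hyperbolic set $\Lambda'$, and an angular coordinate $s\in\R/\mathbb Z$ with $\dot s=1$.

Near $\Lambda'$ choose a smooth function $\chi$ with values in $\R/\mathbb Z$ as follows. It vanishes near $\{s=0\}$ and along the branches $1,2$. Along the branches $3,4$ it is a nondecreasing function of $s$ that goes from $0$ to $1$. Put
\[
\beta=(s-\chi,\chi)\in\R^2/\mathbb Z^2,\qquad\omega(e_1,e_2)=e_1+\sqrt2\,e_2.
\]
Then $\omega(D\beta\,A)=1+(\sqrt2-1)D\chi\,A\ge1$. Divide $A$ by this function, and keep the name $A$. Now $\omega(D\beta\,A)=1$. The time spent in a branch is $1$ for the branches $1,2$ and $\sqrt2$ for the branches $3,4$. So the flow on $\Lambda'$ is $\Sigma$.

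Write the points of $\R^7=\R^3\times\C^2$ as $U=(x,u_1,u_2)$. Where $u_1u_2\ne0$, put $\alpha=\frac1{2\pi}(\arg u_1,\arg u_2)$. Let
\[
\Lambda_0=\{x\in\Lambda',\ \alpha=\beta(x),\ |u_1|=|u_2|=1\}.
\]
Near $\Lambda_0$, regard $e=\alpha-\beta(x)$ as a small vector in $\R^2$, and consider the system
\begin{equation}\label{model}
\dot x=(1+\omega(e))A(x),\qquad\dot e=-e,\qquad\tfrac d{dt}|u_j|=(1-|u_j|^2)|u_j|.
\end{equation}
It satisfies $\omega(\dot\alpha)=1$. If $x$ is replaced by its image under the flow of $A$ for the time $\omega(e)$, then (\ref{model}) becomes the product of $A$ with a contraction. So $\Lambda_0$ is a hyperbolic set for the flow $\Phi^0_t$ of (\ref{model}), and the flow on it is $\Sigma$.

\emph{Step 2: a polynomial approximation.} Approximate the components $\dot x$ and $\dot\alpha_2$ of (\ref{model}), in $C^1$ on a compact neighborhood of $\Lambda_0$, by real polynomials $P(U)$ and $P_2(U)$. Put $P_1=1-\sqrt2P_2$. Choose $R'$ larger than $|U|$ on that neighborhood, and define
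\[
F(U)=\big(P,\ (2\pi iP_1+1-|u_1|^2)u_1,\ (2\pi iP_2+1-|u_2|^2)u_2\big)-(|U|/R')^{2N}U.
\]
For large $N$ this polynomial field is strongly dissipative, and it is $C^1$-close to (\ref{model}) near $\Lambda_0$. The last term does not affect $\arg u_j$. Hence $\omega(\dot\alpha)=1$ holds exactly for the flow $\Phi_t$ of $F$ as well.

\emph{Step 3: the conjugacy.} We use the structural stability of hyperbolic sets for flows \cite[Section 18.2]{KH}. It gives a homeomorphism $h$ from $\Lambda_0$ onto a compact invariant set $\Lambda$ of $F$, uniformly close to the identity, that maps orbits onto orbits. Thus
\[
h(\Phi^0_tU)=\Phi_{\tau(t,U)}(hU),
\]
where $\tau$ is continuous and increasing in $t$, and $\tau(0,U)=0$.

Let $\psi(U)=\omega\big(\alpha(hU)-\alpha(U)\big)$, the difference being taken as a small vector. Since $\omega(\dot\alpha)=1$ for both flows,
\begin{equation}\label{cob}
\tau(t,U)=t+\psi(\Phi^0_tU)-\psi(U).
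\end{equation}
Therefore the continuous surjection $\tilde h(U)=\Phi_{-\psi(U)}(hU)$ from $\Lambda_0$ to $\Lambda$ satisfies $\tilde h\circ\Phi^0_t=\Phi_t\circ\tilde h$.

Like $h$, the map $\tilde h$ sends distinct orbits to distinct orbits and nonperiodic orbits to nonperiodic orbits. By (\ref{cob}), corresponding periodic orbits have the same least period. So $\tilde h$ is injective, and it is the required conjugacy. \qed

\end{document}
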